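\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\gamma}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}

\begin{document}

\title[Polygonal nilpotent structures in dimension three]{Bounds on the number of arcs for polygonal sub-Finsler nilpotent structures in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the sub-Finsler structure given by a homogeneous bracket-generating pair of vector fields on $\R^3$, of any step and possibly of non-constant rank, and by any polygonal norm. We prove that every minimizer is calibrated or has a uniformly bounded number of arcs, and that spheres are subanalytic. For the Martinet distribution the optimal bound over all $2n$-gons is $3n+1$, and for the $\ell^\infty$ norm it is $6$.
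\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Sub-Finsler metrics with polyhedral norms describe the large-scale geometry of finitely generated nilpotent groups \cite{P}. This leads to two questions \cite{BL,BBLS}. Can any two points be joined by a shortest curve with a bounded number of smooth pieces? Are the spheres rectifiable? For two vector fields $X_1,X_2$ and a centrally symmetric convex polygon $B\subset\R^2$, the shortest curves are the time-optimal trajectories of
\[
\dot\g=u_1X_1(\g)+u_2X_2(\g),\qquad u\in B .
\]
Barilari, Boscain, Le Donne and Sigalotti \cite{BBLS} answered both questions for the Heisenberg, Grushin and Martinet vector fields with the $\ell^1$ and $\ell^\infty$ norms. Their main theorem bounds by $7$ the number of arcs of a minimizer, unless one component of the control is constantly extremal.

These examples are homogeneous under dilations and have step at most $3$. We treat all homogeneous pairs in dimension at most three, that is, all nilpotent approximations of bracket-generating pairs, at regular or singular points. On $\R^3$ they have the form
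\begin{equation}\label{nf}
X_1=\partial_x,\qquad X_2=x^k\partial_y+C(x,y)\,\partial_z ,
\end{equation}
where $k\ge0$ and $C$ is a polynomial that is homogeneous for the weights $(1,k+1)$. The exceptional curves of \cite{BBLS} become the \emph{calibrated} ones, along which a coordinate of weight one grows at maximal speed. Definitions are in Section~\ref{s:def}.

\begin{theorem}\label{main}
For every polygonal nilpotent structure on $\R^2$ or $\R^3$ there is an integer $N$ such that each minimizer is
\begin{itemize}
\item[(i)] calibrated, or
\item[(ii)] a concatenation of at most $N$ arcs.
\end{itemize}
Any two points are joined by a minimizer of type {\rm(ii)}.
\end{theorem}

The range of dimensions is optimal. Lokutsievskiy and Zelikin \cite{LZ} found a homogeneous pair on $\R^4$ for which, with the $\ell^\infty$ norm, the only minimizer between certain points switches infinitely often. In dimension three, homogeneity cannot be weakened to nilpotency of the Lie algebra (Remark~\ref{fuller}).

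For the Martinet distribution, $k=0$ and $C=x^2$, we find the best constants.

\begin{theorem}\label{sharp}
Let $B$ have $2n$ vertices. For the Martinet distribution, Theorem~\ref{main} holds with arcs of constant control and $N=3n+1$. One can take $N=3n-1$ if $B$ has a vertex on the $u_2$-axis, and $N=2n+2$ if $B$ is symmetric about this axis.

For every $n\ge2$ there are a $2n$-gon and two points between which every minimizer has $3n+1$ arcs. For the $\ell^\infty$ norm there are two points between which every minimizer has $6$ arcs.
\end{theorem}

For the Heisenberg and Grushin fields the same proof gives $2n+1$. Hence the optimal constant for the structures of \cite[Theorem 1]{BBLS} is $6$, while $7$ is optimal over all parallelograms. The minimizers attaining these values contain a singular arc, whose control is not a vertex of $B$.

The proof of Theorem~\ref{main} combines the Pontryagin Maximum Principle with a second-order condition, obtained by comparing a minimizer with its own dilates. This condition does not require knowing in advance that the switchings are finite in number. We deduce the following.

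\begin{theorem}\label{spheres}
The distance of a polygonal nilpotent structure on $\R^2$ or $\R^3$ is globally subanalytic. Its spheres are subanalytic, and hence rectifiable of codimension one with finite measure.
\end{theorem}

By contrast, the sub-Riemannian Martinet sphere is not subanalytic \cite{ABCK}. Our proof of Theorem~\ref{main} uses compactness and gives no explicit $N$. Structures with three or more vector fields are not treated.

Let us recall the closest other results. Stoll \cite{St} obtained minimizers with boundedly many pieces in groups of step two. For polygonal norms on the Heisenberg group see \cite{Bu,DM}. Ardentov, Le Donne and Sachkov \cite{ALS} proved that $14$ arcs suffice in the $\ell^\infty$ Cartan group. Sigalotti \cite{Si} bounded by $5$ the number of arcs of short $\ell^\infty$ minimizers near a generic contact point. Lokutsievskiy \cite{L} integrated the Martinet extremals for every norm, and we use his description of the switching functions as a point moving on the polar curve. Our Lemma~\ref{stab} is in the spirit of the index conditions of \cite{AG}. The coordinate $\xi$ below comes from \cite{MM}, and comparing planar trajectories by Stokes' formula is classical, see \cite{Su}.

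\subsection{Definitions}\label{s:def}

Give the coordinates of $\R^d$ positive integer weights, and let $\delta_\sigma$ be the associated dilations. A \emph{polygonal nilpotent structure} consists of a bracket-generating pair of smooth vector fields, homogeneous of degree $-1$, and a norm $\|\cdot\|$ on $\R^2$ whose unit ball $B$ is a polygon. Curves are parametrized so that $\|u\|=1$. Minimizers exist by the theorems of Chow and Filippov.

A curve is \emph{calibrated} if some linear function of the coordinates of weight one, which is $1$-Lipschitz for the distance, has derivative $1$ along it. Such a curve is a minimizer. Whether a minimizer is calibrated depends only on its endpoints.

Let $d=3$. The coefficients of the fields are polynomials, each depending only on variables of lower weight. A linear change of frame and a triangular change of coordinates therefore give \eqref{nf}, with weights $(1,k+1,w)$. We remove from $C$ any monomial $x^ky^i$ by changing $z$. The bracket condition then gives $C\ne0$ and $w\ge2$. We write
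\[
C=c_0x^ry^j+(\text{lower powers of }y),\quad c_0\ne0,\ r\ne k,\qquad G=xC_x-kC\neq0 .
\]
If $k=0$, a curve is calibrated when its control stays in one side of $B$. If $k\geq1$, it is calibrated when $u_1\equiv\pm\max_Bu_1$.

An \emph{arc} is a curve of one of two kinds. A \emph{straight arc} has constant control. A \emph{level arc}, allowed only when $k\ge1$, has control in one side of $B$, has $x\neq0$ in its interior, and keeps $G$ equal to a nonzero constant. Both kinds are analytic in their interior.

For $d=2$ the fields are $\partial_x$ and $x^k\partial_y$. This is a quotient of \eqref{nf} with $C=x^{k+1}$, whose level arcs are straight. Minimizers lift to minimizers, so we only consider $d=3$.

\section{Minimizers as time-optimal trajectories}

We write $q=(x,y)$ for the projection of a point, and $|q|=(x^{2k+2}+y^2)^{1/(2k+2)}$. A \emph{ray} is an orbit of the dilations in this plane, other than the origin. The \emph{axis} is $\{x=0\}$. Off the axis we set
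\[
\xi=\frac{x^{k+1}}{k+1},\qquad \theta=\frac y\xi,\qquad e=x\,(1,\theta),\qquad R=\|e\|,\qquad D=\min_v|\det(e,v)|,
\]
where $v$ runs over the vertices of $B$. Then
\[
(\dot\xi,\dot y)=x^ku,\qquad x\dot\theta=(k+1)(u_2-\theta u_1),\qquad G=x^{w-1}g(\theta),
\]
where $g$ is a polynomial of degree $j$. In the $(\xi,y)$-plane rays are half-lines and straight arcs are segments. We put $\partial_v=v_1\partial_\xi+v_2\partial_y$.

The form \eqref{nf} can be restored after the \emph{reflections} $X_i\to-X_i$, after the \emph{shears} $X_1\to X_1+\theta_0X_2$, and, if $k=0$, after any linear change of frame. A shear replaces $\theta$ by $\theta-\theta_0$. It preserves $G$, because $x[X_1,X_2]=kX_2+G\partial_z$. The letters $c,K$ denote positive constants that may change from line to line.

\subsection{Pontryagin Maximum Principle and switching functions}

Every minimizer has an extremal lift, that is, a nonzero covector $(\ph_1,p,\lam)$ satisfying the Maximum Principle \cite[Chapter 12]{AS}. The component $\lam$ is constant. With $\ph_2=px^k+\lam C$ and $\ph_3=kpx^{k-1}+\lam C_x$, the pair $\ph=(\ph_1,\ph_2)$ satisfies
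\begin{equation}\label{adj}
\dot\ph=\ph_3\,u^\perp,\qquad \dot p=-\lam C_yu_2,\qquad W:=x\ph_3=k\ph_2+\lam G,
\end{equation}
where $u^\perp=(-u_2,u_1)$. Off the axis it follows that
\begin{equation}\label{mono}
\frac{d}{dt}\big(x^{-k}W\big)=x^{-k}\lam\dot G .
\end{equation}
The lift is \emph{abnormal} if $\ph\equiv0$. Otherwise it is \emph{normal}, and we scale it so that $\ph$ lies on the boundary of the polar polygon $B^\circ$ and $\ph\cdot u=1$. The dilation $\delta_\sigma$ then multiplies $\lam$ by $\sigma^{1-w}$.

We call the vertices of $B^\circ$ \emph{corners}, and denote by $I_v$ the side of $B^\circ$ dual to a vertex $v$ of $B$. While $\ph$ is interior to $I_v$ we have $u=v$. We say that $\ph$ \emph{exposes} a vector $v$ if $\ph\cdot v=\|v\|$. Near a time $\tau$ the control lies in the face of $B$ exposed by $\ph(\tau)$. Let $e_2=(0,1)$ and $\mu=\|e_2\|=\max_{B^\circ}|\ph_2|$. Where $|\ph_2|<\mu$, we have $|u_1|\ge c$ and the sign of $u_1$ is locally constant.

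\subsection{Second-order optimality conditions}

Let $\g$ have a normal lift. A \emph{competitor} is a curve with the same initial point as $\g$, whose final point has the same projection. Let $\Delta T$ and $\Delta z$ be the changes in length and in final height, and put $\Delta J=\Delta T-\lam\Delta z$. Competitors \emph{tend to $\g$} if their controls, rescaled to $[0,1]$, converge in $L^1$ to that of $\g$.

An \emph{unstable variation} on a compact interval is a pair of families of competitors $\g_s^\pm$, obtained by modifying $\g$ on that interval, which tend to $\g$ as $s\downarrow0$ and satisfy, for some $A\in\R$,
\[
\Delta z^\pm=\pm As+O(s^2),\qquad \Delta J^++\Delta J^-\le-cs^2 .
\]

\begin{lemma}\label{stab}
Let $\g$ be a minimizer whose lift is normal and unique up to a positive factor. Then
\begin{equation}\label{mult}
\Delta J\ge-o(|\Delta z|)\quad\text{for competitors tending to }\g .
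\end{equation}
Moreover, $\g$ can be cut into two pieces, neither of which has an unstable variation in its interior.
\end{lemma}

\begin{proof}
Describe curves by the convex set of pairs $(T,v)$ with $v:[0,1]\to TB$, and let $(T_0,v_0)$ describe $\g$. The endpoint map $F$ is $C^1$ on $L^1$. The vectors $(T-T_0,\,dF_{v_0}(v-v_0))$ generate a convex cone in $\R^4$, whose supporting covectors correspond to the extremal lifts. So this cone contains the open half-space defined by our lift. In particular, for $\eps>0$, each vector $\zeta_\pm=(\eps\pm\lam,\pm\partial_z)$ is interior to the cone spanned by four independent generators, given by pairs $(T_i,v_i)$.

Take convex combinations of a competitor near $\g$ with these four pairs. By the inverse function theorem, which applies uniformly, we can displace its time and endpoint by $|\Delta z|\zeta_\pm$. Choosing the sign that cancels $\Delta z$, we get $\Delta J+\eps|\Delta z|\ge0$. This is \eqref{mult}.

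An unstable variation with $A=0$ contradicts \eqref{mult}. Given two unstable variations on disjoint intervals, we can thus rescale one parameter and exchange signs so that their constants $A$ are opposite. Performing both at once gives an unstable variation with $A=0$. So the intervals carrying unstable variations meet pairwise, and therefore have a common point. We cut there.
\end{proof}

We call \emph{stable} the subcurves of such pieces, with their lifts. This class is invariant under dilations and time reversal.

A \emph{turning time} is an interior time $\tau$ at which $x\ne0$ and $\theta$ has a local extremum, not necessarily strict. Then $\ph(\tau)$ exposes $\eps e$ for some $\eps=\pm1$, since otherwise $\theta$ would be strictly monotone near $\tau$. We call $\tau$ \emph{outward} if $\eps=1$ and \emph{inward} if $\eps=-1$.

\begin{lemma}\label{lens}
If $\tau_1<\tau_2$ are turning times of a stable curve, with signs $\eps_1,\eps_2$, then
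\[
\eps_2R(\tau_2)-\eps_1R(\tau_1)\ \ge\ \tau_2-\tau_1+c\,\big(|\ph_3|RD\big)(\tau_2),
\]
where $c>0$ depends only on the structure.
\end{lemma}

\begin{proof}
Near $\tau_i$ let $\rho=\frac1{k+1}\log|\ph(\tau_i)\cdot(\xi,y)|$. The dilation by $\sigma=\exp s$ adds $s$ to $\rho$ and fixes $\theta$. Also $\dot\rho=1/(\ph(\tau_i)\cdot e)$, which equals $\eps_i/R$ at $\tau_i$. So the projection is locally a graph $\theta(\rho)$ with a local extremum at $\rho(\tau_i)$. For small $s>0$ the function $\theta(\rho+s)-\theta(\rho)$ therefore vanishes somewhere in $[\rho(\tau_i)-s,\rho(\tau_i)]$. This gives times $a_i,b_i$, weakly on opposite sides of $\tau_i$, with
\[
q(a_i)=\delta_\sigma q(b_i),\qquad a_i-b_i=\eps_iR(\tau_i)s+o(s).
\]
Define $\g^+_s$ by replacing $q|_{[a_1,a_2]}$ with $\delta_\sigma q|_{[b_1,b_2]}$. Define $\g_s^-$ by replacing $q|_{[b_1,b_2]}$ with $\delta_{1/\sigma}q|_{[a_1,a_2]}$. With $\ell=\tau_2-\tau_1-\eps_2R(\tau_2)+\eps_1R(\tau_1)$ we have
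\[
\Delta T^+=\ell s+o(s),\quad \Delta z^+=As+O(s^2),\quad \Delta T^-=-\sigma^{-1}\Delta T^+,\quad \Delta z^-=-\sigma^{-w}\Delta z^+ .
\]
The second formula holds, for some $A$, because $dz=x^{-k}C\,dy$ near $\tau_i$. By \eqref{mult}, $\ell=\lam A$. Hence
\[
\Delta J^++\Delta J^-=-(w-1)\ell s^2+o(s^2).
\]
Stability gives $\ell\le0$, which is the claim if $\ph_3D$ vanishes at $\tau_2$.

Otherwise $\ph$ passes through a corner $\bar\ph$ at $\tau_2$ with nonzero speed, and the control switches from a vertex $v$ to an adjacent vertex $v'$. Write $\eps_2e=\alpha v+\alpha'v'$. Then $\alpha,\alpha'>0$ and $\alpha\alpha'\ge cRD$. One of the two competitors has successive controls $v,v',v,v'$ near $\tau_2$, and the two middle durations are $\alpha's+o(s)$ and $\alpha s+o(s)$. Exchange these two segments in the $(\xi,y)$-plane. For controls in $[v,v']$, the functional $J$ is the integral of $x^{-k}\big(\bar\ph_1d\xi+(\bar\ph_2-\lam C)dy\big)$, whose differential is
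\begin{equation}\label{stokes}
-x^{-2k-1}(k\bar\ph_2+\lam G)\,d\xi\wedge dy .
\end{equation}
Since $\det(v,v')$ has the sign of $\ph_3$, the exchange lowers $J$ by $|\ph_3\det(v,v')|\alpha\alpha's^2+o(s^2)$. It changes $z$ by $O(s^2)$. Stability now gives the claim.
\end{proof}

\section{Martinet, Heisenberg and Grushin structures}

In this section we prove Theorem~\ref{sharp}. Here $\dot z=x^2u_2$, the component $p$ is constant, and
\[
\ph_2=P(x):=p+\lam x^2,\qquad \ph_3=2\lam x .
\]

\subsection{Bound on the number of arcs}

Let $\g$ be a minimizer that is not calibrated. Its lift is normal, since abnormal minimizers are lines in $\{x=0\}$. Also $\lam\ne0$, since otherwise $\ph$ is constant.

Call a value of $|x|$ a \emph{wall} if $|P|=\mu$ there. Since $|P|\le\mu$ along $\g$, a wall met by $\g$ is the maximum or the minimum of $|x|$ on $\g$. Off the walls, $x$ moves monotonically with speed at least $c$. So $\g$ has finitely many straight arcs, and
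\begin{equation}\label{star}
x\text{ can change direction only where }|x|\text{ is maximal or minimal on }\g .
\end{equation}

We claim that $|x|$ takes each value $a$ strictly between its extrema at no more than two interior times. Suppose that there are three. If they all have the same $x$, exchange two consecutive loops based at that value. Otherwise, since consecutive visits of one value of $x$ have opposite directions, there are visits $t_1<t_2$ with $x(t_2)=-x(t_1)$ and opposite directions. Then use the control $u(t_1+t_2-t)$ on $[t_1,t_2]$, which replaces $x(t)$ by $-x(t_1+t_2-t)$. Both operations preserve the endpoints, the length and the range of $|x|$, and both create a change of direction at $|x|=a$. This contradicts \eqref{star} for the new minimizer.

Let $b_1<\dots<b_m$ be the heights in $(-\mu,\mu)$ of the corners on the right boundary of $B^\circ$. Here $m=n-2$ if $B$ has a vertex on the $u_2$-axis, and $m=n-1$ otherwise. Off the walls, the control switches exactly when $P(x)$ crosses some $b_i$ with $\dot x>0$, or some $-b_i$ with $\dot x<0$.

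If a value $|x|=a$ is visited twice in the same direction, then $x$ crosses $[-a,a]$ in that direction. By the claim, this cannot happen for both directions. So there are at most $3m$ switchings off the walls. If $\{b_i\}=\{-b_i\}$, there are at most $2m$.

Each arrival at a wall and each departure from it produces a visit of all nearby values of $|x|$. So each of the two walls carries at most two switchings. If $B$ has no vertex on the $u_2$-axis, a stay of positive duration on a wall forces $\ph_3=0$, that is, $x=0$. In that case a nonzero wall carries at most one switching.

Altogether there are at most $3(n-2)+4$ switchings if $B$ has a vertex on the $u_2$-axis, and at most $3(n-1)+3$ otherwise. For symmetric $B$ there are at most $2(n-1)+3$. These are the stated bounds.

Now consider the calibrated curves with given initial point and given final projection, and take one whose final $z$ is largest or smallest. Apply the Maximum Principle to this problem, with the calibrating function as time. Either the control is constant, or we get a covector with $\lam\neq0$. Adding a large multiple of the calibrating covector turns the latter into a normal lift. The two operations above preserve the extremality of $z$, so the same count applies. Finally, the curves of our class with at most $N$ straight arcs form a connected family, parametrized by the convex set of their $N$ displacement vectors. Hence they attain every intermediate value of $z$.

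For the Heisenberg and Grushin fields $P$ is affine. The argument applies with $x$ in place of $|x|$, using only the exchange of loops, and gives $2n+1$ arcs.

\subsection{Optimality of the bounds}

Let $B^\circ$ have corners $(0,\pm1)$ and right boundary $\ph_1=f(\ph_2)$. Here $f$ is concave and piecewise linear, with $f(\pm1)=0$, $\max f=1$, and breakpoints $b_1<\dots<b_{n-1}\le0$. Thus $f(s)\ge(1-|s|)/2$ and $f'\ge-1$. The $\ell^\infty$ norm corresponds to $f(s)=1-|s|$.

Let $\g$ be any minimizer from $(-1,0,0)$ to $(1,-L,6)$, with $L$ large. It is not calibrated, since that would force $u_2\equiv-1$ and $z\le0$. Let $M=\max|x|$. By the claim, $\int|dx|\le2M$. Integrating $\frac d{dt}(x\ph_1)=\ph_1u_1-2\lam\dot z$ gives
\begin{equation}\label{vir}
\Big|\,12\lam-\int|\ph_1|\,|dx|\,\Big|\le2 .
\end{equation}

For large $L$, the curve $\g$ contains an arc with $x=0$ and $u=(0,-1)$. Otherwise $L\le KM$, so $M\to\infty$ along a sequence of values of $L$. Since $|\lam|\le2/M^2$, \eqref{vir} bounds $\int_0^M(1-|P|)\,dx$. Then $P$ tends to $1$ or to $-1$ uniformly on $[0,M]$, and $\g$ is calibrated, a contradiction.

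Thus $P(0)=-1$. If $M=1$, then $x$ is monotone, with $u_2/u_1=-f'\le1$ where $x\neq0$, and the final $z$ is at most $2/3$. So $M>1$ is a wall, and $\lam=2/M^2$. Now \eqref{vir} gives $cM-2\le24/M^2\le2M+2$ with an absolute constant $c$. Hence $2\le M\le M_0$, where $M_0$ is independent of $f$.

By the claim, the values $0<|x|<1$ are visited twice with $\dot x>0$, and the values $1<|x|<M$ once in each direction. The walls carry three switchings, and $-1+2/M_0^2\le P(1)\le-1/2$. For the $\ell^\infty$ norm, $b_1=0$ accounts for two more switchings, so $\g$ has $6$ arcs. If instead $b_{n-1}<-1+2/M_0^2$, then $b_i<P(1)<-b_i$ for all $i$. Each $i$ accounts for three switchings, so $\g$ has $3n+1$ arcs. This proves Theorem~\ref{sharp}.

\section{General nilpotent structures}

\subsection{Length estimates}

The set $\{G=0\}$ consists of the origin and finitely many rays. Along a curve projecting into it, $z$ is determined by $q$. So a minimizer projecting into it has injective projection, and consists of at most two straight arcs.

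\begin{lemma}\label{est}
\begin{itemize}
\item[(a)] Every minimizer has length at most $K\max|q|$.
\item[(b)] If $k,r\ge1$, every minimizer has length at most $K\max|x|$.
\item[(c)] A nonconstant uniform limit of minimizers having normal lifts with $|\lam|\to\infty$ projects into $\{G=0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Dilate so that $\max|q|=1$. In time $T$ the height changes by at most $KT$. By homogeneity and invariance under $z$-translations, $T\le K(1+T^{1/w})$. Since $w\geq 2$, this bounds $T$.

(b) Otherwise there are minimizers of length $1$ with $\max|x|\to0$. Let $y_0,z_0$ be the initial values of $y,z$, and use the coordinates $x$, $y-y_0$ and $(z-z_0)/\max(1,|y_0|)^j$. Both endpoints tend to the origin. Along a subsequence the fields converge smoothly, either to a translate of \eqref{nf} or to $\partial_x$ and $x^k\partial_y\pm c_0x^r\partial_z$. The limit is bracket generating, because $r\ne k$. Chow's theorem is stable under such perturbations, so the distance between the endpoints tends to $0$, a contradiction.

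(c) We have $x\dot\ph=(k\ph_2+\lam G)u^\perp$, and $\int x\dot\ph\,dt$ is bounded by integration by parts. So $\int Gu\,dt\to0$ on every interval, and $Gu=0$ in the limit. The limit is a minimizer with unit speed, so $u\ne0$ almost everywhere.
\end{proof}

\subsection{Abnormal minimizers and minimizers with several lifts}

\begin{lemma}\label{several}
A minimizer with an abnormal lift, or with two distinct normal lifts, is calibrated or has a bounded number of straight arcs.
\end{lemma}

\begin{proof}
An abnormal lift has $\ph_3=0$ and $\lam G=0$. If $\lam\ne0$, the curve projects into $\{G=0\}$. If $\lam=0$, then $p\neq0$ and $px^k=0$, so $x\equiv0$ and the curve is straight.

Given two normal lifts, consider their mean, which is again a normal lift, and mark their difference with a tilde. Let $\Sigma$ be the set of times at which the mean $\ph$ is a corner. On $\Sigma$ we have $\tilde\ph=0$. Off $\Sigma$ the control is locally constant. Discarding two arcs, we assume that the curve begins and ends in $\Sigma$. If $\tilde\lam=0$, then $\tilde p\ne0$ and $\tilde px^k=0$ on $\Sigma$, so again $x\equiv0$.

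Otherwise scale the difference so that $\tilde\lam=1$, and put $\ph'=\ph-\lam\tilde\ph$. Then $\ph'\cdot u=1$, $\ph'=\ph$ on $\Sigma$, and
\[
\ph_2'=p'x^k,\qquad \dot\ph'=kp'x^{k-1}u^\perp
\]
for a constant $p'$. If $kp'=0$, the curve is calibrated. If not, dilate so that $|p'|=1$. On $\Sigma$ the coordinate $x$ then takes values in a fixed finite set. So do the durations of the gaps of $\Sigma$. This is clear if $u_1\ne0$. If $u_1=0$, then $|x|^k=\mu$ and $\ph'$ moves from one corner to another at a fixed speed. Moreover $\Sigma$ contains no interval, for there we would have $x\equiv0$ and $\mu=|\ph_2|=0$. Thus $\Sigma$ is finite, $x$ is bounded, and the number of arcs is comparable to the length.

Suppose that the lengths of such curves are unbounded. By Lemma~\ref{est}, $r=0$ and $y$ is unbounded; in particular $j\geq1$. Consider two consecutive gaps on which $|y|\to\infty$. At their three ends $\tilde px^k=-c_0y^j(1+o(1))$, while $\dot{\tilde p}=O(|y|^{j-1})$. So $x^k$ has the same nonzero value at these ends. A gap with $u_1=0$ would have $\tilde\ph_3\ne0$ throughout, and $\tilde\ph$ could not vanish at both of its ends.

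Hence $k$ is even, and $x$ goes from some $a$ to $-a$ and back, with adjacent vertices $v,v'$ as controls. The total change of $\tilde\ph_2$ is
\[
0=c_0jy^{j-1}\bigg[\Big(\frac{v_2}{|v_1|}+\frac{v_2'}{|v_1'|}\Big)\int_{-|a|}^{|a|}(x^k-a^k)\,dx+o(1)\bigg].
\]
This is impossible, because $v_1v_1'<0$ and $v,v'$ are linearly independent.
\end{proof}

\subsection{Calibrated curves}

\begin{lemma}\label{calib}
The endpoints of a calibrated curve are joined by a calibrated curve with a bounded number of straight arcs. A calibrated piece of a non-calibrated minimizer itself has a bounded number of straight arcs.
\end{lemma}

\begin{proof}
After changing the frame, cutting at $x=0$ and possibly reversing time, we have $x\ge0$, $u_1=1$ and $u_2\in[m_-,m_+]$. The controls with the given planar endpoints form a convex set $\mathcal U$. We may assume that it has more than one element. In the variable $s=\log x$ we have $\theta'=(k+1)(u_2-\theta)$. Substituting this in $\dot z=Cu_2$ and integrating by parts gives
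\begin{equation}\label{dz}
dz=d\big(x^w\Phi(\theta)\big)+x^{w-1}\Psi(\theta)\,dx,\qquad \Psi'=-g/(k+1),
\end{equation}
for polynomials $\Phi,\Psi$. Consider a control in $\mathcal U$ that maximizes $z$, the minimum being analogous. It maximizes $\int\exp(ws)\Psi(\theta)\,ds$ on every compact interval, with fixed end values.

We show that $\theta$ has at most two monotone pieces. Call an interval a \emph{loop} if $\theta$ has equal values at its ends. If the assertion fails, there are two non-overlapping loops, inside each of which $\theta$ differs from its end value. The longer one contains a loop of the same length $l$ as the shorter. We get loops $[s_1,s_1+l]$ and $[s_2,s_2+l]$ with $s_1+l\le s_2$, and $\theta$ is nonconstant on at least one of them.

We can replace $\theta$ by $\theta(s+l)$ on $[s_1,s_2]$, or by $\theta(s-l)$ on $[s_1+l,s_2+l]$. The change in the integral for the second replacement is $-\exp(wl)$ times that for the first. So both changes vanish, and both replacements are maximizers. One of them runs twice in a row through a nonconstant loop. Choose a value of $\theta$ on this loop that maximizes $\Psi$, and keep $\theta$ at this value between its two occurrences. This is admissible, since $\theta$ can only move towards $[m_-,m_+]$ while outside it. It strictly increases the integral, a contradiction.

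Cut the monotone pieces at the zeros of $g$. Where $\theta$ is constant, so is the control. Where $g(\theta)\ne0$, the function $\theta$ is locally the largest, or locally the smallest, admissible one with its end values, which gives at most two straight arcs. So the extreme values of $z$ are attained only with boundedly many straight arcs. Interpolating the displacement vectors of these arcs in the $(\xi,y)$-plane gives all intermediate values. This proves the first assertion.

For the second, we show that $z$ is extreme on the piece. The nonconstant controls with values in $(m_-,m_+)$ form a connected dense subset of $\mathcal U$. If $z$ were not extreme, we could use one of them on the piece and still have a minimizer. Its lift has $\ph_2=\ph_3=0$ there. Since $\theta$ is nonconstant, \eqref{adj} gives $\lam=0$ and then $p=0$. So $\ph\equiv(1,0)$ and the whole minimizer is calibrated, a contradiction.
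\end{proof}

\subsection{Bound on the number of arcs of stable curves}

The \emph{complexity} of a curve is the least number, possibly infinite, of pieces into which it can be cut so that each piece is an arc or is calibrated. By Lemmas~\ref{stab}, \ref{several} and \ref{calib}, Theorem~\ref{main} follows once the complexity of stable curves is bounded.

Call a sequence of stable curves \emph{bad} if its complexity tends to infinity, and suppose that one exists. We omit its index and pass to subsequences freely. Limits and the symbols $o,O$ refer to the sequence and are uniform in time. If each curve is cut into boundedly many pieces, a suitable choice of pieces is again a bad sequence.

\subsubsection*{Step 0: localization}
By dilation, $\lam\in\{0,\pm1\}$. We reduce to one of two cases.
\begin{itemize}
\item[(P)] The length $T$ tends to $0$, and $q\to q_0=(x_0,y_0)$. Then the oscillation of $p$ is $O(T)$.
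\item[(I)] $|\lam|=1$, $|q|\to\infty$, and the ray through $q$ converges to a \emph{limit ray}.
\end{itemize}
If $\lam=0$, a further dilation gives (P). Let $|\lam|=1$. Suppose that, for some $L$, the parts between the first and the last visit of $\{|q|\le L\}$ form a bad sequence. Their projections are bounded. Otherwise we dilate them to $\max|q|=1$, and Lemma~\ref{est}(a),(c) gives a limit minimizer whose projection is a nontrivial closed curve in $\{G=0\}$, which is impossible. So their lengths are bounded, and subdividing gives (P).

If there is no such $L$, a diagonal argument gives a bad sequence with $|q|\to\infty$. Note that $|q|$ is $K$-Lipschitz in time. If $T=o(|q(0)|)$, the ray through $q$ converges along a subsequence. Otherwise each time $t$ belongs to a piece of length $c|q(t)|$. By Lemma~\ref{est}(c), the ray through $q(t)$ is then close to one of the rays of $\{G=0\}$, and by continuity always to the same one. This gives (I).

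If $k=0$, case (P) is impossible, since $\ph$ tends to a constant and the curves are calibrated. In case (I) with $k=0$ we change the frame so that the limit ray lies in $\{x>0\}$.

By Lemma~\ref{lens}, no outward turning time precedes an inward one. After cutting once and possibly reversing time, \emph{all turning times are outward}. For any two of them, $\tau_1<\tau_2$, we have
\begin{equation}\label{out}
R(\tau_2)-R(\tau_1)\ge\tau_2-\tau_1+c\,\big(|\ph_3|RD\big)(\tau_2).
\end{equation}

\subsubsection*{Step 1: reduction to $x>0$}
Here $k\ge1$. We first prove an auxiliary fact.
\begin{itemize}
\item[(A)] Let $r\ge1$. Suppose that we are in case (P) with $x_0=0$, or in case (I) with the limit ray in the axis and with $W$ vanishing at some time. Then $\ph$ has bounded total variation.
\end{itemize}
Let $a=\max|x|$. By Lemma~\ref{est}(b), $T\le Ka$, so it suffices to bound $a|\ph_3|$. In case (P) this follows from the boundedness of $\ph_2=px^k+o(1)$.

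In case (I) we have $y=y(0)(1+o(1))$. Put $\Lambda=|p(0)|a^k+|y(0)|^ja^r$. By \eqref{adj}, $a|\ph_3|\le K\Lambda$ and
\[
\ph_2=p(0)x^k+\lam c_0y(0)^jx^r+o(\Lambda).
\]
Suppose that $\Lambda\to\infty$. Since $k\ne r$, the continuous function $x/a$ tends to a root of a nonzero polynomial, and hence $|x|/a\to1$. At a zero of $W$ the function $G$ is bounded, so $|y(0)|^ja^r$ is bounded. The formula for $\ph_2$ then bounds $\Lambda$, a contradiction. This proves (A).

An \emph{excursion} is a piece that has $x=0$ at its ends and $x\ne0$ inside. It suffices to bound the number of excursions, since pieces with $x\equiv0$ are straight, and a reflection takes care of $x<0$. Suppose that this number tends to infinity. We may assume that the curves begin and end with an excursion. On each excursion, $|\ph_2|=\mu$ where $|x|$ is maximal.

If $r\ge1$, then $\ph_2=W=0$ on the axis, and we contradict (A). So $r=0$. Then $j\ge1$ and $C$ is a polynomial in $(\xi,y)$. On the axis $\ph_2=\lam c_0y^j$, so we are in case (P) with $x_0=0$.

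We may assume that $y_0\ne0$, at the price of allowing any $|\lam|\le1$. Indeed, let $y_0=0$. Then $\ph_2=px^k+o(1)$, $W=k\ph_2+o(1)$ and $|p|\to\infty$. Put $a=|p(0)|^{-1/k}$, so that $x=O(a)$. While $|\ph_2|\ge\mu/2$ on an excursion, $\ph$ turns in a fixed direction with speed at least $c/a$. So $|x|$ increases with speed at least $c$, rests for a time $O(a)$, and decreases with speed at least $c$. Thus every excursion has duration comparable to $a$. By Lemma~\ref{est}(a), $\max|q|/a\to\infty$. We keep a slowly increasing number of excursions around the maximum of $|q|$, and dilate this maximum to $1$.

On each excursion choose a time where $|\xi/y|$ is maximal, and call it the \emph{tip}. It is an outward turning time. There $e$ is nearly vertical, so $\ph_2=\mu\operatorname{sign}(yx^k)$.

\smallskip
\emph{The case $|p|\to\infty$.} Let $a=\max|x|$. Consider the tip with the largest $|\xi/y|$, where $|x|=a(1+o(1))$. We may assume that another tip lies on the same side of the axis. If not, we remove this excursion and keep one of the two remaining parts, whose tips all lie on one side. Let $\tau_1<\tau_2$ be these two tips, and $x_i=x(\tau_i)$.

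The values of $\ph_2$ at $\tau_1$ and $\tau_2$ agree, and $\dot C=O(a^k)$. So $|p|\,|x_1^k-x_2^k|=O(a^kT)$. Hence $x_1/x_2\to1$ and
\[
|R(\tau_2)-R(\tau_1)|\le KT\big(1+a^{-k}/|p|\big),\qquad \big(|\ph_3|R\big)(\tau_2)\ge c|p|/a .
\]
If $B$ has no vertex on the $u_2$-axis, then $D(\tau_2)\ge ca^{-k}$, which contradicts \eqref{out}. If it has one, then $D(\tau_2)\ge ca$, and \eqref{out} gives $p^2a^k\to0$. But now $\ph$ must traverse a whole side of $B^\circ$ for $u_1$ to change sign, so $|p|a^{k-1}T\ge c$. For $k\ge2$ this is a contradiction. For $k=1$ the point $\ph$ turns monotonically, so $\ph_2$ takes both values $\pm\mu$. Then $|p|a\ge c$, again a contradiction.

\smallskip
\emph{The case of bounded $p$.} Now $\ph$ tends to a constant. The face it exposes contains controls with both signs of $u_1$. After a shear and reflections, $\ph\to(0,\mu)$, $u_2\equiv1/\mu$ and $y_0>0$, and the sign of $\ph_2$ at the tips gives $x^k\ge0$ throughout. Since $\lam c_0y_0^j\to\mu$, we have $c\le-\dot p\le K$.

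The function $h=\mu-\lam C(0,y)$ is nonincreasing, and strictly decreasing on each excursion. On the axis it equals $\mu-\ph_2\ge0$. So $h>0$ before the final time, and the axis is crossed transversally. Therefore the excursions are consecutive and alternate sides, and $k$ is even.

There is a constant $\alpha$ with $\lam\big(C(x,y)-C(0,y)\big)=(\alpha+o(1))x^{k+1}$. Take consecutive tips $\tau_1<\dots<\tau_4$ with $\alpha x_1\ge0$, where a subscript $i$ denotes the value at $\tau_i$. Then
\begin{equation}\label{tip}
p_ix_i^k+(\alpha+o(1))x_i^{k+1}=h_i>0 .
\end{equation}
Now put $a=|x_1|$. By \eqref{out}, $R_i=(k+1)\mu y_i/x_i^k$ increases with $i$. By the definition of the tips, on $[\tau_1,\tau_4]$ we get first $|x|\le2a$, then $y=y_1+o(a^k)$, and finally
\[
|x|\le a\,(1+o(a^k)).
\]
Since $\alpha x_4\le0$, \eqref{tip} also gives $p_3\ge p_4\ge-o(a)$. By \eqref{adj}, $h_1-h_3=\int_{\tau_1}^{\tau_3}(-\dot p)x^k\,dt+o(a^{k+1})$. Inserting \eqref{tip}, we find
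\[
\int_{\tau_1}^{\tau_3}(-\dot p)(a^k-x^k)\,dt+p_3(a^k-x_3^k)+|\alpha|\big(a^{k+1}-|x_3|^{k+1}\big)=o(a^{k+1}).
\]
The last two terms on the left are at least $-o(a^{k+1})$. The integral is at least $ca^{k+1}$, because $|x|$ goes from $a$ to $0$ with bounded speed. This is a contradiction.

From now on $x>0$ in the interior of the curves.

\subsubsection*{Step 2: reduction to monotone $\theta$}
On an interval without turning times $\theta$ is strictly monotone. If $k=0$, then $R=\|q\|$, and by \eqref{out} the curve is calibrated between any two turning times. This gives the reduction, so let $k\ge1$.

Write $R=x\nu(\theta)$, where $\nu(\theta)=\|(1,\theta)\|$ is convex, with minimum $\nu_*$. If $\hat\ph\in B^\circ$ exposes $e$, then almost everywhere
\begin{equation}\label{Rdot}
\dot R=\hat\ph\cdot u+\frac{k}{k+1}\,x\,\frac{d}{dt}\nu(\theta)\le1+\frac{k}{k+1}\,x\,\frac{d}{dt}\nu(\theta).
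\end{equation}
Let $\mathcal T$ be the closure of the set of turning times in the open time interval. By \eqref{out}, $R-t$ is nondecreasing on $\mathcal T$. So $\frac d{dt}\nu(\theta)\ge0$ almost everywhere on $\mathcal T$. On a gap between two points of $\mathcal T$, the function $\theta$ is monotone. By \eqref{Rdot}, either $\nu(\theta)$ is nondecreasing on the gap, or it first decreases and then increases. Call a gap of the second kind a \emph{crossing}.

Suppose that the number of crossings is bounded. After cutting, we may assume that $\nu(\theta)$ is nondecreasing. Where $\nu>\nu_*$, the function $\theta$ is monotone. Where $\nu=\nu_*$ we have $R=\nu_*x$, so the curve is calibrated between any two turning times. This gives the reduction.

Suppose instead that the number of crossings tends to infinity. At the ends of a crossing $\ph_2$ is a subgradient of $\nu$, so it is at least $c$ at one end and at most $-c$ at the other. In case (P) with $x_0>0$ this is impossible, because $\ph$ tends to a constant. In case (P) with $x_0=0$ we have $q_0=0$, since $\theta$ takes bounded values on a crossing. Then $\ph_2=px^k+o(1)$, and $p$ would take large values of both signs, which is also impossible.

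So we are in case (I), and $\theta$ tends to the unique minimum point of $\nu$. After a shear this point is $0$. Then $v^*=(1/\nu_*,0)$ is a vertex of $B$, and $I_{v^*}$ is vertical, with ends $\ph^\pm$ satisfying $\ph_2^-<0<\ph_2^+$. Let $v^+$ and $v^-$ be the upper and lower neighbours of $v^*$.

For turning times $\tau_1<\tau_2$ we have $R(\tau_2)-R(\tau_1)\le\tau_2-\tau_1+K(x|\theta|)(\tau_2)$, because $\nu_*\dot x\le1$. Also $|\ph_3|RD\ge c|W|x|\theta|$. By \eqref{out}, $W$ and hence $G$ are bounded at each turning time with $\theta\ne0$ that is preceded by another one. Since $x\to\infty$, this forces $g(0)=0$. Let $b\geq1$ be the multiplicity of this zero. Then $w-1\ge b(k+1)$, with equality only if $G$ is a multiple of $y^b$. So for small $\theta>0$,
\begin{equation}\label{G}
\partial_y|G|\ge c|G|/y,\qquad 0\le\partial_\xi|G|\le K|G|/\xi .
\end{equation}

Take a component of $\{y>0\}$ in the interior of the time interval, preceded by a turning time. Let $[t_-,t_+]$ be a component of the set where $y$ attains its maximum $\bar y$ there. Outside $\pm I_{v^*}$ the sign of $u_2$ is nonzero and locally constant. So on $[t_-,t_+]$ the point $\ph$ goes from the top to the bottom of $\pm I_{v^*}$, and $u=\pm v^*$.

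At one end of this interval $\ph=\pm\ph^+$. Near that end the control lies in $\pm[v^*,v^+]$, so $G$ is monotone by \eqref{G}. By \eqref{mono}, just outside the interval $W$ has a strict sign or vanishes identically. In the latter case $G$ would be constant, forcing $u=\pm v^*$, against the choice of the interval. So the adjacent piece is a straight arc with control $\pm v^+$, and this end is a turning time. It is outward, so the sign is $+$, the end is $t_-$, and $G$ is bounded at $t_-$.

Let $x_\pm,\xi_\pm$ be the values at $t_\pm$. From $\frac d{dt}(x^{-k}\ph_2)=u_1x^{-k-1}\lam G$ we get $\lam G<0$ on $[t_-,t_+]$ and
\[
H:=\ph_2^+x_-^{-k}-\ph_2^-x_+^{-k}=\int_{\xi_-}^{\xi_+}x^{-2k-1}|G|\,d\xi .
\]
Thus $W(t_+)<0$, and the next arc has control $v^-$. Also $\xi_+/\xi_-\ge1+c$, since otherwise the integral would be $o(x_-^{-k})$.

Raise the segment $y=\bar y$ by $\eps$, letting its ends slide along the lines of the adjacent segments. Then
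\[
J'(\eps)=\ph_2^+x_-^{-k}-\ph_2^-x_+^{-k}-\int_{\xi_-}^{\xi_+}x^{-2k-1}|G|\,d\xi,
\]
evaluated on the raised segment. The integrand is comparable to a multiple of a power of $\xi$, so the motion of the ends contributes $O(H/\xi_-)$ to $J''(0)$. By \eqref{G} and $\bar y=o(\xi_-)$,
\[
J''(0)\le KH/\xi_--cH/\bar y<0 .
\]
This contradicts stability.

\subsubsection*{Step 3: reduction to one side of $B$}
We no longer need \eqref{out}, and we reverse time if necessary so that $\theta$ is nondecreasing. Cut the half-plane $\xi>0$ along the rays parallel to the vertices $v$ of $B$, along the zeros of $G$, and along the zeros of those $\partial_vG$ that do not vanish identically. Pieces with constant $\theta$ are straight. So we may assume that the interiors of the curves lie in one of the resulting open sectors $S$.

Let $v^1,\dots,v^n$ be the vertices that increase $\theta$ in $S$, in counterclockwise order. Then $\ph$ stays in $I_{v^1}\cup\dots\cup I_{v^n}$. A piece on which $W\ne0$ therefore has at most $n$ arcs. This finishes the case $k=0$, where $W=\lam G$.

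If $\lam G$ is monotone in time, \eqref{mono} gives at most three pieces, on which $W<0$, $W=0$ and $W>0$. A piece with $W=0$ is a level arc if $\lam\ne0$, and is calibrated if $\lam=0$. So $\lam G$ is not monotone along a bad sequence, and in particular $|\lam|=1$.

Almost everywhere on the set of times where $\ph$ is a corner we have $W=0$, and hence $\dot G=0$. So the numbers $\partial_{v^i}G$ take both signs. It follows that $\partial_{v^1}G$ and $\partial_{v^n}G$ have strictly opposite signs. Then $\dot G\ne0$ for controls in the sides $\pm[-v^n,v^1]$, so $\ph$ spends no time at the two extreme corners. The control thus lies in $[v^1,v^2]\cup\dots\cup[v^{n-1},v^n]$. To cut the curve into boundedly many pieces, each with control in one side, it suffices to bound the number of complete traversals of $I_{v^i}$ for $1<i<n$. Suppose that one of these numbers tends to infinity. Then this side is traversed many times in both directions.

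In case (P) we must have $x_0=0$, and $W=k\ph_2+\lam G(q_0)+o(1)$. Traversals in both directions force $k\ph_2+\lam G(q_0)$ to vanish on all of $I_{v^i}$. So $v^i$ is vertical and $G(q_0)\ne0$. Then $y_0\ne0$ and $S$ is adjacent to the axis. But then a vertical $v^i$ has $i=1$ or $i=n$, a contradiction.

In case (I), $G$ is bounded at the zeros of $W$, so it vanishes on the limit ray. If this ray lies in the axis, then $r\geq1$ and we contradict (A). Otherwise shear it to $\theta=0$. The estimates \eqref{G} hold for small $\theta\ne0$, with $|y|$ in place of $y$. So $\lam\partial_{v^l}G$ has one sign $\eps$ for all $v^l$ not parallel to the ray. Hence $\Gamma=-\eps\lam G$ can increase only when $u$ is parallel to the ray, and then $\dot\Gamma\le K|\Gamma|/x$.

On an interval where $\Gamma\ge2k\mu$, the function $\ph_3$ has constant sign and $\dot\Gamma\le K|\ph_3|$. So $\Gamma$ increases there by a bounded amount. Consequently $-\eps W\le K$ after the first zero of $W$. Each later traversal of $I_{v^i}$ in the direction $-\eps$ then requires $\int dt/x\ge c$. Since $v^i$ is not parallel to the ray, it changes $\theta$ by at least $c$. This contradicts $\theta\to0$.

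\subsubsection*{Step 4: controls in one side}
The control now lies in a side $[v,v']$, with $\det(v,v')>0$ and dual corner $\bar\ph$. The curves are not calibrated, so $\bar\ph_2\ne0$. As in Step 3, $\partial_vG$ and $\partial_{v'}G$ have strictly opposite signs. Put $\omega=k\bar\ph_2+\lam G$, and write $\ph=\bar\ph+x^k\psi\,u^\perp$. Then $u=v$ where $\psi<0$, $u=v'$ where $\psi>0$, and \eqref{adj} gives
\[
\dot\psi=x^{-k-1}\omega .
\]
Call an arc \emph{complete} if $\psi$ vanishes at its ends and nowhere inside. If $\partial_{v'}\omega>0$, there is no complete arc and the complexity is at most $3$. So $\partial_v\omega>0>\partial_{v'}\omega$. On a complete arc $\omega$ is strictly monotone and changes sign, so $\dot\psi\ne0$ at both ends. A bad sequence therefore has arbitrarily many consecutive complete arcs.

Let $\beta=\frac{2k+1}{k+1}\in(1,2)$. Take one of the middle arcs, with control $v$, and translate it by $\eps v'$ in the $(\xi,y)$-plane. By \eqref{stokes}, $J'(\eps)$ is a positive multiple of $\int\xi^{-\beta}\omega$, taken over the translated segment with respect to an affine parameter. The equation for $\psi$ and stability give
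\begin{equation}\label{facet}
\int\xi^{-\beta}\omega=0,\qquad \int\xi^{-\beta}|\partial_{v'}G|\le-\beta v_1'\int\xi^{-\beta-1}\omega .
\end{equation}
The same holds with $v,v'$ exchanged and $\omega$ replaced by $-\omega$, so the two vertices play symmetric roles.

Since $\omega$ increases along the segment, the first relation shows that the right-hand side of the inequality has the sign of $v_1v_1'$. So $v_1v_1'>0$. Reversing time if necessary, both are positive. We rescale the two direction vectors so that $v_1=v_1'=1$, and use $\xi\in[\xi_-,\xi_+]$ as parameter.

\smallskip
\emph{Case {\rm(P)}.} Here $\omega(q_0)=0$, so $G(q_0)\ne0$. The function $G$ is smooth in $(\xi,y)$ near $q_0$, since $r=0$ if $x_0=0$. Its differential at $q_0$ is nonzero by homogeneity. So we may assume that $E:=|\partial_{v'}G(q_0)|>0$. The preceding arc contains a zero of $\omega$ and lies in $\{0<\xi\le\xi_-\}$. Thus $-\omega\le(E+o(1))\xi_-$ on our segment. By the first relation in \eqref{facet}, we may replace $\xi^{-\beta-1}$ by $\xi^{-\beta}(\xi^{-1}-\xi_+^{-1})\geq0$ in the second. With $Q=\xi_+/\xi_-$ and $M=\int_1^Qs^{-\beta}ds$, we obtain
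\[
(1-o(1))M\le\beta\int_1^Qs^{-\beta}\big(s^{-1}-Q^{-1}\big)\,ds=1-\frac1Q-\frac MQ .
\]
The right-hand side divided by $M$ is at most $1-1/Q$, because $M\ge1-1/Q$. This quotient tends to $\beta-1<1$ as $Q\to\infty$. So its supremum over $Q>1$ is less than $1$, a contradiction.

\smallskip
\emph{Case {\rm(I)}.} Since $\omega$ has zeros, $G$ vanishes on the limit ray. If this ray lay in the axis, we would have $r\ge1$ and $\partial_yG=o(|\partial_\xi G|)$. Then $\partial_vG$ and $\partial_{v'}G$ would have the same sign. So we can shear the ray to $\theta=0$, and we may assume that $v_2'\ne0$.

Let $\bar y=\max|y|$ on our segment. Then $\bar y=o(\xi_-)$. This is clear if $v_2=0$, and otherwise $\theta\to0$ forces $\xi_+/\xi_-\to1$. By \eqref{G}, $|\partial_{v'}G|\ge c|G|/\bar y$. The first relation in \eqref{facet} gives $\int\xi^{-\beta}|\omega|\le2\int\xi^{-\beta}|G|$. The second then gives $c/\bar y\le2\beta/\xi_-$, a contradiction.

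So there is no bad sequence, and Theorem~\ref{main} is proved. \qed

\begin{remark}\label{fuller}
The fields $X_1=\partial_x$ and $X_2=x\partial_y+(1-y^2)\partial_z$ generate a nilpotent Lie algebra, but are not homogeneous. For the $\ell^\infty$ norm, the only minimizer from $0$ to $(0,0,\frac12)$ is the vertical segment, and its lifts are the positive multiples of $dz$. By compactness, every minimizer from $(\eps,0,0)$ to $(0,0,\frac12)$ has $\ph_2>0$, and so $u_2\equiv1$, when $\eps>0$ is small. Its length is $\frac12+\int y^2dt$, with $|\ddot y|\le1$. It is therefore the solution of Fuller's problem, which switches infinitely often (see \cite[Theorem 1]{LZ}).
\end{remark}

\section{Subanalyticity and Euclidean rectifiability of spheres}

We prove Theorem~\ref{spheres}. The set of triples (initial point, final point, length) of straight arcs is semialgebraic. Consider a level arc with $x>0$, the case $x<0$ being symmetric. On it $x=|G/g(\theta)|^{1/(w-1)}$ with $G$ constant, and having control in a given side of $B$ is a semialgebraic condition. If $\bar\ph$ is the dual corner, then by \eqref{dz}
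\[
dt=d(\bar\ph\cdot e)-\frac{k\bar\ph_2}{k+1}\,x\,d\theta,\qquad dz=d\big(x^w(\Phi+\Psi/w)\big)+\frac{G}{w(k+1)}\,x\,d\theta .
\]
So length and height are semialgebraic functions of the endpoints and of $\int|g|^{-1/(w-1)}d\theta$.

Since $k\ge1$, we have $\deg g\le(w-1)/2$. Hence the convergent Puiseux expansions of the integrand, at the zeros of $g$ and at infinity, have no term with exponent $-1$. Its primitive is therefore globally subanalytic, and so is the set of triples of level arcs. Taking the closure includes the arcs that end on the axis, and does not leave the epigraph of the distance.

By Theorem~\ref{main}, the distance is the least total length of a chain of $N$ such triples. It is therefore globally subanalytic, and semialgebraic if $k=0$. A sphere is then a compact subanalytic set. It has empty interior, because each of its points is approached along a minimizer by points closer to the centre. So it is a finite union of analytic submanifolds of positive codimension, and its Hausdorff measure of codimension one is finite. \qed

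\end{document}
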